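\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}

\newcommand{\Ni}{\mathbb{N}}
\newcommand{\Zi}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\RRe}{\operatorname{Re}}
\newcommand{\Arg}{\operatorname{Arg}}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1.}\ }{\hfill$\Box$\par\bigskip}

\begin{document}

\noindent{\bf\Large Discrete subordination by uniform averages}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.}
Dungey proved that $S=I-(I-T)^{\alpha}$ is a Ritt operator whenever $T$ is a
power-bounded operator in a Banach space and $0<\alpha<1$. We give a short
elementary proof, based on writing a decreasing probability as a mixture of
uniform ones. It uses no Fourier analysis, resolvents or analytic semigroups.
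It shows that
$(n+1)\|S^n-S^{n+1}\|\leq 2(1-\alpha)^{-1}\sup_{k\geq0}\|T^k\|$,
which is optimal up to an absolute factor, and it gives the same bound for the
zeta probabilities. By a separate argument we also prove directly Dungey's
description of Ritt operators in terms of Kreiss operators.

\section{Introduction}\label{s1}

If $-V$ generates a bounded $C_0$ semigroup and $0<\alpha<1$, then by a theorem
of Yosida $-V^{\alpha}$ generates an analytic one \cite[Section IX.11]{Yos}.
Carasso and Kato \cite{CK} studied this smoothing effect for other
subordinators, and Dungey \cite{Dun} found its counterpart in discrete time.
Our purpose is to simplify the proof of Dungey's theorem.

Let $X$ be a complex Banach space. An operator $T\in\mathcal{L}(X)$ is
{\it power-bounded} if $c(T):=\sup_{k\geq0}\|T^k\|$ is finite. It is a
{\it Ritt} operator if, in addition, the sequence $n\|T^n-T^{n+1}\|$ is
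bounded. For power-bounded $T$ and a summable function $F$ on
$\Zi^+:=\{0,1,2,\ldots\}$, write
\[
\Psi(F;T):=\sum_{k\geq0}F(k)T^k .
\]
For $\alpha\in(0,1)$, define $A_\alpha$ by the binomial expansion
\begin{equation}\label{ebinom}
1-(1-w)^{\alpha}=\sum_{k\geq0}A_\alpha(k)w^k,\qquad |w|<1 .
\end{equation}
Thus $\Psi(A_\alpha;T)$ is the operator $I-(I-T)^{\alpha}$. Here is Dungey's
subordination theorem \cite[Theorem 1.1]{Dun}, to which we add an explicit
bound.

\begin{thm}\label{tmain}
Let $\alpha\in(0,1)$. Then $A_\alpha$ is a probability. If
$T\in\mathcal{L}(X)$ is power-bounded, then
$S:=\Psi(A_\alpha;T)=I-(I-T)^{\alpha}$ is a Ritt operator, and
\begin{equation}\label{emain}
\|S^n\|\leq c(T),\qquad
\|S^n-S^{n+1}\|\leq\frac{2\,c(T)}{(1-\alpha)(n+1)}
\end{equation}
for all $n\in\Ni:=\{1,2,\ldots\}$.
\end{thm}

The same argument handles \cite[Theorem 1.2]{Dun}, which concerns the
probability $Z_\alpha(k):=\zeta(1+\alpha)^{-1}k^{-1-\alpha}$ on $\Ni$.

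\begin{thm}\label{tzeta}
If $\alpha\in(0,1)$ and $T$ is power-bounded, then $S:=\Psi(Z_\alpha;T)$ also
satisfies \eqref{emain}, and so is a Ritt operator.
\end{thm}

The idea is as follows. Since its coefficients decrease, $S$ is an average of
the Ces\`aro means $C_m=m^{-1}(T+\cdots+T^m)$ over a random length $M$. A direct
count bounds $\|C_m(I-S)\|$ by a multiple of $\Prob(M>m)$. Now $S^n$ is the
expected product of $n$ independent Ces\`aro means, and in estimating
$S^n(I-S)$ we keep only the longest of them. What remains is the chance that one
more independent length exceeds the first $n$. By symmetry this is at most
$1/(n+1)$. The details are in Section~\ref{s3}.

We know of three earlier proofs of Theorem~\ref{tmain}. The first
\cite[Section 5]{Dun} passes to a continuous convolution semigroup and estimates
it by Fourier analysis, using the Hausdorff--Young inequality. The second
\cite[Section 7]{Dun} rests on Kato's theorem \cite{Kat} about the sectoriality
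angle of a fractional power. The third, by Gomilko and Tomilov \cite{GT2},
transfers their theory of complete Bernstein functions of generators \cite{GT1}
to discrete time; it also gives information on angles, which we do not pursue.
All three return to the powers of $S$ through the characterization of Ritt
operators due to Nevanlinna, Nagy--Zem\'anek and Lyubich \cite{Nev,NZ,Ly}.
None of these tools is needed here. For the Brunel operator, whose symbol
$w^{-1}(1-\sqrt{1-w})$ is close to the case $\alpha=1/2$, an elementary proof of
the Ritt property, valid even for mean-bounded $T$, is given in \cite{AHMSS}.
It relies on precise estimates for the Taylor coefficients of the powers of that
symbol.

The ingredients of our argument are classical. The decomposition into uniform
laws is the discrete form of Khintchine's representation of unimodal
distributions \cite[Section V.9]{Fel}. The near invariance of Ces\`aro means is
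familiar from the mean ergodic theorem, and the bound $1/(n+1)$ from the theory
of records. That a sum of variables with tails of index $\alpha<1$ is comparable
to its largest term goes back at least to Darling \cite{Dar}. We have not seen
these ideas combined to prove the Ritt property.

Dungey also treated {\it Kreiss} operators, that is, operators $T$ with spectrum
in the closed unit disc and
$\sup_{|\lambda|>1}(|\lambda|-1)\|(\lambda I-T)^{-1}\|<\infty$.
His result \cite[Theorem 1.3]{Dun} reads as follows.

\begin{thm}\label{tkreiss}
Each of the following properties of $T\in\mathcal{L}(X)$ implies the others.

\noindent{\rm(I)}\; $T$ is Ritt.

\noindent{\rm(II)}\; $I-T=(I-S)^{\alpha}$ with $S$ Kreiss and $0<\alpha<1$.

\noindent{\rm(III)}\; $I-T=(I-S)^{\alpha}$ with $S$ power-bounded and
$0<\alpha<1$.

\noindent{\rm(IV)}\; $T$ is power-bounded, and $I-(I-T)^{\gamma}$ is Ritt for
all $\gamma>1$ close enough to $1$.
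\end{thm}

The averaging argument does not apply to Kreiss operators. In Section~\ref{s5}
we derive Theorem~\ref{tkreiss} from one contour estimate, again without
appealing to Kato's theorem or to the characterization of Ritt operators. The
Appendix gives a short proof of the general Fourier criterion from which Dungey
deduced Theorems~\ref{tmain} and~\ref{tzeta}. A reader interested only in those
two theorems may stop at the end of Section~\ref{s3}.

\section{Preliminaries}\label{s2}

For summable functions on $\Zi^+$, put $\|F\|_1:=\sum_k|F(k)|$ and
$(F*G)(k):=\sum_{j=0}^kF(j)G(k-j)$. Then $\|F*G\|_1\leq\|F\|_1\|G\|_1$, so
convolving with a probability never increases the norm. We write $F^{(n)}$ for
the $n$-fold convolution of $F$, $\delta_0$ for the unit mass at $0$, and $U_m$
for the uniform probability on $\{1,\ldots,m\}$. A probability on $\Ni$ is
extended to $\Zi^+$ by $F(0)=0$.

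Let $T$ be power-bounded. Multiplying absolutely convergent series gives
$\Psi(F*G;T)=\Psi(F;T)\Psi(G;T)$. Hence, if $F$ is a probability and
$S=\Psi(F;T)$, then
\begin{equation}\label{etransfer}
\|S^n\|\leq c(T),\qquad
\|S^n-S^{n+1}\|\leq c(T)\,\|F^{(n)}-F^{(n+1)}\|_1 .
\end{equation}

\section{A sufficient condition and the main examples}\label{s3}

Theorems~\ref{tmain} and~\ref{tzeta} are both instances of the next estimate.

\begin{thm}\label{tmono}
Let $F$ be a probability on $\Ni$ with $F(1)\geq F(2)\geq\cdots$. Assume that,
for some $\alpha\in(0,1)$,
\begin{equation}\label{etail}
kF(k)\leq\alpha\sum_{j\geq k}F(j),\qquad k\in\Ni .
\end{equation}
Then
\[
\|F^{(n)}-F^{(n+1)}\|_1\leq\frac{2}{(1-\alpha)(n+1)},\qquad n\in\Ni .
\]
\end{thm}

\begin{pf}
Put $R(k):=\sum_{j>k}F(j)$ and fix $m\in\Ni$. By \eqref{etail},
\[
\sum_{k=0}^{m-1}R(k)=mR(m)+\sum_{k=1}^{m}kF(k)
\leq mR(m)+\alpha\sum_{k=0}^{m-1}R(k).
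\]
The value of $U_m*(\delta_0-F)$ at $k+1$ is $R(k)/m$ for $0\leq k<m$. All its
other values are at most $0$, and its total sum is $0$. Therefore
\begin{equation}\label{eone}
\|U_m*(\delta_0-F)\|_1=\frac2m\sum_{k=0}^{m-1}R(k)\leq\frac{2R(m)}{1-\alpha}.
\end{equation}

Next, set $p_m:=m(F(m)-F(m+1))\geq0$. Telescoping gives
$F=\sum_{m\geq1}p_mU_m$, and comparing total masses gives $\sum_mp_m=1$. Let
$M_1,\ldots,M_{n+1}$ be independent random variables with law $(p_m)$. Then
\[
F^{(n)}=\Ex\,[\,U_{M_1}*\cdots*U_{M_n}]
\qquad\mbox{and}\qquad
R(m)\leq\Prob(M_{n+1}>m),
\]
the latter because $U_l$ has no mass beyond $m$ when $l\leq m$.

Let $N:=\max(M_1,\ldots,M_n)$. Convolve the formula for $F^{(n)}$ with
$\delta_0-F$, take norms, and discard all the probabilities $U_{M_i}$ except one
with $M_i=N$. By \eqref{eone} and the independence of $N$ and $M_{n+1}$,
\[
\|F^{(n)}-F^{(n+1)}\|_1\leq\Ex\,\|U_N*(\delta_0-F)\|_1
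\leq\frac{2}{1-\alpha}\,\Prob(M_{n+1}>N).
\]
The $n+1$ events `$M_i$ is strictly larger than all the others' are disjoint and
equally likely. Hence $\Prob(M_{n+1}>N)\leq1/(n+1)$.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{tmain}]
The coefficients in \eqref{ebinom} satisfy $A_\alpha(0)=0$,
$A_\alpha(1)=\alpha$ and
\[
(j+1)A_\alpha(j+1)=jA_\alpha(j)-\alpha A_\alpha(j),\qquad j\in\Ni .
\]
So they are positive and decreasing on $\Ni$, and letting $w\uparrow1$ in
\eqref{ebinom} shows that their sum is $1$. Summing the recurrence over $j<k$
gives
\[
kA_\alpha(k)=\alpha-\alpha\sum_{j<k}A_\alpha(j)=\alpha\sum_{j\geq k}A_\alpha(j).
\]
This is \eqref{etail}, with equality. Apply Theorem~\ref{tmono} and
\eqref{etransfer}.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{tzeta}]
The probability $Z_\alpha$ decreases on $\Ni$. It satisfies \eqref{etail}
because
$k^{-\alpha}=\alpha\int_k^\infty t^{-1-\alpha}\,dt
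\leq\alpha\sum_{j\geq k}j^{-1-\alpha}$.
Apply Theorem~\ref{tmono} and \eqref{etransfer}.
\end{pf}

\section{A further example and remarks}\label{s4}

Dungey conjectured \cite[Section 6]{Dun} that the averages
$B_\varepsilon:=\varepsilon^{-1}\int_0^\varepsilon A_\alpha\,d\alpha$ also
produce Ritt operators, and this was proved in \cite{GT2}.
Theorem~\ref{tmono} gives a quantitative form.

\begin{cor}
For $\varepsilon\in(0,1]$ and $n\in\Ni$ one has
$\|B_\varepsilon^{(n)}-B_\varepsilon^{(n+1)}\|_1\leq4/(n+1)$.
\end{cor}

\begin{pf}
Equality in \eqref{etail} gives
$\sum_{j\geq k}A_\alpha(j)=\prod_{j=1}^{k-1}(1-\alpha/j)$, which is
non-increasing in $\alpha$. Its integral against $\alpha-\varepsilon/2$ over
$(0,\varepsilon)$ is therefore at most $0$. This says that
$kB_\varepsilon(k)\leq(\varepsilon/2)\sum_{j\geq k}B_\varepsilon(j)$. As
$B_\varepsilon$ decreases on $\Ni$, Theorem~\ref{tmono} applies with $1/2$ in
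place of $\alpha$.
\end{pf}

\noindent{\bf Remarks.}
The constant $2/(1-\alpha)$ in Theorem~\ref{tmain} cannot be lowered by more
than a factor $e\pi$. Indeed, if $T$ is the right shift on $\ell^1(\Zi^+)$, then
$c(T)=1$ and
\[
\|S^n-S^{n+1}\|=\|A_\alpha^{(n)}-A_\alpha^{(n+1)}\|_1
\geq|1-w|^{\alpha}\,|1-(1-w)^{\alpha}|^n,\qquad|w|=1 .
\]
Take $w=\exp(-i(t/n)^{1/\alpha})$ with $t=1/\cos(\alpha\pi/2)$. Then
$n(1-w)^\alpha\to te^{i\alpha\pi/2}$, so
\[
\liminf_{n\to\infty}n\|S^n-S^{n+1}\|\geq\frac te\geq\frac{2}{e\pi(1-\alpha)} .
\]

Condition \eqref{etail} was used only to obtain \eqref{eone}. At the price of a
different constant, it may be replaced by
$\sum_{k\leq m}kF(k)\leq Cm\sum_{k\geq m}F(k)$ for all $m\in\Ni$ (use this with
$m+1$ in place of $m$). Cuny \cite{Cun}, building on the work of Gomilko and
Tomilov, showed that this condition characterizes the Ritt property for
completely monotone probabilities. Our proof of its sufficiency needs only
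monotonicity.

\section{Kreiss operators}\label{s5}

This section proves Theorem~\ref{tkreiss}. The techniques, including the
subtraction of a resolvent in Lemma~\ref{lfrac}, are standard in the functional
calculus of sectorial operators \cite[Chapter 2]{Haa}. We apply them to the
powers themselves. The letter $c$ denotes constants that may change from line to
line.

For $0<\omega<\pi$ let $\Sigma_\omega:=\{0\}\cup\{z\neq0:|\Arg z|\leq\omega\}$.
Note that
\begin{equation}\label{esector}
|t+u|\geq\cos(\omega/2)\,(t+|u|),\qquad t\geq0,\ u\in\Sigma_\omega .
\end{equation}
Say that $V\in\mathcal{L}(X)$ has {\it type} $\omega$ if
$\sigma(V)\subseteq\Sigma_\omega$ and $z(zI-V)^{-1}$ is bounded outside
$\Sigma_\theta$ for every $\theta\in(\omega,\pi)$. If $S$ is Kreiss, then $I-S$
has type $\pi/2$, because $|1-z|-1\geq-\RRe z$.

Let $V$ have type $\omega$ and let $\theta_0\in(\omega,\pi)$. Let $\Gamma$ be
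the boundary of a domain
\[
D=\{re^{i\theta}:|\theta|<\theta_0,\ 0<r<\rho(\theta)\}
\supseteq\sigma(V)\setminus\{0\},
\]
where $\rho$ is smooth and positive on $[-\theta_0,\theta_0]$. For all small
$\varepsilon>0$, the spectrum of $V+\varepsilon I$ lies in $D$, and
$\|((z-\varepsilon)I-V)^{-1}\|\leq c/|z|$ on $\Gamma\setminus\{0\}$ with $c$
independent of $\varepsilon$. On the two straight edges this bound holds because
$|\Arg(z-\varepsilon)|\geq\theta_0$ and $|z-\varepsilon|\geq|z|\sin\theta_0$,
and on the curved edge it holds by compactness.

Suppose that $f$ is holomorphic near $\Sigma_{\theta_0}\setminus\{0\}$, and that
$f(z)-f(0)=O(|z|^\kappa)$ as $z\to0$ in $\Sigma_{\theta_0}$, for some
$\kappa>0$. The Dunford calculus and dominated convergence give the norm limit
\begin{equation}\label{ecalc}
f(V):=\lim_{\varepsilon\downarrow0}f(V+\varepsilon I)
=f(0)I+\frac1{2\pi i}\int_\Gamma(f(z)-f(0))(zI-V)^{-1}\,dz .
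\end{equation}
The first expression shows that $f\mapsto f(V)$ is linear, multiplicative and
independent of $\Gamma$. Taking $f(z)=z^\gamma$, $\gamma>0$, we obtain the usual
fractional power $V^\gamma$. When $V=I-T$ with $T$ power-bounded, the binomial
expansion of $((1+\varepsilon)I-T)^\alpha$ gives
$I-V^\alpha=\Psi(A_\alpha;T)$, in agreement with Section~\ref{s1}.

\begin{lemma}\label{lfrac}
Let $V\in\mathcal{L}(X)$ have type $\omega$, and let $0<\gamma<\pi/(2\omega)$.
If $|1-z^\gamma|<1$ for all $z\in\sigma(V)\setminus\{0\}$, then $W:=I-V^\gamma$
is a Ritt operator.
\end{lemma}

\begin{pf}
For $z=re^{i\theta}$ we have
\[
|1-z^\gamma|^2=1-r^\gamma(2\cos\gamma\theta-r^\gamma).
\]
So the hypothesis says that $q_\gamma(z):=r^\gamma/\cos\gamma\theta$, a
continuous function on $\Sigma_\omega$, is less than $2$ on $\sigma(V)$. Choose
$a$ with $\max_{\sigma(V)}q_\gamma<a<2$, choose $\theta_0\in(\omega,\pi)$ with
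$\gamma\theta_0<\pi/2$, and take
$\rho(\theta)=(a\cos\gamma\theta)^{1/\gamma}$. Then
$|1-z^\gamma|\leq e^{-b|z|^\gamma}$ on $\Gamma$, where
$2b=(2-a)\cos\gamma\theta_0$. Put
\[
f_n(z):=nz^\gamma(1-z^\gamma)^n,\qquad
g_n(z):=(1-z^\gamma)^n-(1+n^{1/\gamma}z)^{-1}.
\]
Both functions vanish at $0$. For $z\in\Gamma\setminus\{0\}$ and
$s:=n^{1/\gamma}|z|$ we have, using \eqref{esector},
\[
|f_n(z)|\leq s^\gamma e^{-bs^\gamma},\qquad
|g_n(z)|\leq\min\{s^\gamma+cs,\ e^{-bs^\gamma}+c/s\}.
\]
(For the first bound on $g_n$, compare each of its two terms with $1$.) These
majorants are bounded on $(0,\infty)$ and integrable with respect to $ds/s$.
Hence $\int_\Gamma(|f_n|+|g_n|)\,|dz|/|z|$ is bounded in $n$. By \eqref{ecalc},
so are the norms of
\[
f_n(V)=n(W^n-W^{n+1}),\qquad g_n(V)=W^n-(I+n^{1/\gamma}V)^{-1}.
\]
Finally, $(I+tV)^{-1}$ is bounded uniformly in $t>0$, as $V$ has type $\omega$.
\end{pf}

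\begin{pf}[Proof of Theorem~\ref{tkreiss}]
(III)$\Rightarrow$(II) follows from the Neumann series.

\medskip
(II)$\Rightarrow$(I): the operator $I-S$ has type $\pi/2$. If
$z\in\sigma(I-S)\setminus\{0\}$, then $w:=1-z$ satisfies $|w|\leq1$ and
$w\neq1$. Since $A_\alpha$ is a probability with $A_\alpha(1),A_\alpha(2)>0$, we
get $|1-z^\alpha|=|\sum_kA_\alpha(k)w^k|<1$. Apply Lemma~\ref{lfrac} with
$V=I-S$ and $\gamma=\alpha$.

\medskip
(I)$\Rightarrow$(IV): put $V:=I-T$, and choose $K$ with $\|T^n\|\leq K$ and
$(n+1)\|T^nV\|\leq K$ for all $n\geq0$. We first reprove the known resolvent
bound for $T$ (see \cite{Nev}). For $|\lambda|>1$, the operator
$Q:=(\lambda I-T)^{-1}$ satisfies
\[
Q=\sum_{k=0}^{n-1}\lambda^{-k-1}T^k+\lambda^{-n}T^nQ,\qquad
(\lambda-1)T^nQ=T^n-T^nVQ .
\]
Therefore
\[
\|Q\|\leq nK+\frac{K}{|\lambda-1|}+\frac{K\|Q\|}{(n+1)|\lambda-1|}.
\]
For $n=\lfloor2K/|\lambda-1|\rfloor$ the last term is at most $\|Q\|/2$, so
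$\|Q\|\leq c/|\lambda-1|$. In particular $\|(zI-V)^{-1}\|\leq c/|z|$ for
$\RRe z<0$. Expanding the resolvent in the discs of radius $|z|/(2c)$ about
these points shows that $V$ has type $\omega$ for some $\omega<\pi/2$.

Each $\lambda\in\sigma(T)$ satisfies $(n+1)|\lambda|^n|1-\lambda|\leq K$ for all
$n$, so $|\lambda|<1$ or $\lambda=1$. In the notation of the preceding proof,
this means that $\max_{\sigma(V)}q_1<2$. As $\gamma\to1$, the functions
$q_\gamma$ converge to $q_1$ uniformly on $\sigma(V)$. Hence Lemma~\ref{lfrac}
applies for all $\gamma$ close to $1$.

\medskip
(IV)$\Rightarrow$(III): here $V:=I-T$ has type $\pi/2$. Choose $\gamma\in(1,2)$
such that $S:=I-V^\gamma$ is Ritt, and take $\alpha=1/\gamma$. All that is
needed is the law of exponents $(V^\gamma)^{1/\gamma}=V$, which we check for
completeness. Take $\theta_0\in(\pi/2,\pi/\gamma)$, and let
$h_\eta(z):=(\eta+z^\gamma)^{1/\gamma}$ for $\eta>0$. The Dunford calculus gives
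$h_\eta(V+\varepsilon I)=(\eta I+(V+\varepsilon I)^\gamma)^{1/\gamma}$. The
spectrum of $\eta I+V^\gamma=(1+\eta)I-S$ lies in the open right half-plane, so
we may let $\varepsilon\downarrow0$ to obtain
\[
h_\eta(V)=(\eta I+V^\gamma)^{1/\gamma}.
\]
By \eqref{esector},
$|h_\eta'(z)|=(|z|^\gamma/|\eta+z^\gamma|)^{1-1/\gamma}$ is bounded on
$\Sigma_{\theta_0}\setminus\{0\}$ uniformly in $\eta$, whence
$|h_\eta(z)-h_\eta(0)|\leq c|z|$. Also $h_\eta(z)\to z$ as $\eta\downarrow0$.
By dominated convergence in \eqref{ecalc}, the left side of the last display
tends to $V$. The right side tends to $(V^\gamma)^{1/\gamma}$ by definition.
\end{pf}

\section{Appendix}\label{sapp}

The Fourier criterion \cite[Theorem 5.1(I)]{Dun} allows probabilities that are
not monotone. It too can be proved without passing to continuous time. We use
Hardy's inequality \cite[Section 3.6]{Dur}: if $g\in L^1(-\pi,\pi)$ has Fourier
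series $\sum_{k\geq1}g_ke^{-ik\xi}$, then
\[
\sum_{k\geq1}\frac{|g_k|}{k}\leq\frac12\int_{-\pi}^{\pi}|g(\xi)|\,d\xi .
\]
Bounding a function of an operator by the boundary integral of its derivative is
also the principle behind the Hardy--Sobolev calculus of \cite{BGT}.

Write $\widehat F(\xi):=\sum_kF(k)e^{-ik\xi}$. A probability is {\it aperiodic}
if the differences of points in its support generate $\Zi$.

\begin{thm}
Let $F$ be an aperiodic probability on $\Zi^+$, and let
$\alpha,\varepsilon\in(0,1)$. Assume that
$1-\RRe\widehat F(\xi)\geq\varepsilon|\xi|^\alpha$ for $|\xi|\leq\varepsilon$,
and that $\widehat F$ is differentiable with
$|\widehat F'(\xi)|\leq c|\xi|^{\alpha-1}$ for $0<|\xi|\leq\pi$. Then
$\sup_{n\in\Ni}n\|F^{(n)}-F^{(n+1)}\|_1<\infty$.
\end{thm}

\begin{pf}
The bound on $\widehat F'$ makes $\widehat F$ absolutely continuous, with
$|1-\widehat F(\xi)|\leq c|\xi|^\alpha$. The identity
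$|\widehat F|^2=1-2(1-\RRe\widehat F)+|1-\widehat F|^2$ then gives
$|\widehat F(\xi)|\leq e^{-b|\xi|^\alpha}$ near $0$, for some $b>0$. If
$|\xi|\leq\pi$ and $|\widehat F(\xi)|=1$, then $e^{-ik\xi}$ is constant on the
support of $F$, so $\xi=0$ by aperiodicity. After decreasing $b$, the bound
therefore holds on all of $[-\pi,\pi]$.

The function $G:=F^{(n)}-F^{(n+1)}$ has sum $0$, so
$\|G\|_1\leq2\sum_{k\geq1}|G(k)|$. Apply Hardy's inequality to
$\widehat G'=\widehat F^{\,n-1}\,(n(1-\widehat F)-\widehat F)\,\widehat F'$,
whose coefficients are $-ikG(k)$. Substituting $u=n\xi^\alpha$, we obtain
\[
\|G\|_1\leq c\int_0^\pi(1+n\xi^\alpha)e^{-bn\xi^\alpha}\xi^{\alpha-1}\,d\xi
\leq\frac{c}{\alpha n}\int_0^\infty(1+u)e^{-bu}\,du ,
\]
as required.
\end{pf}

\end{document}
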